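\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{claim}[definition]{Claim}
\newtheorem{fact}[definition]{Fact}
\newtheorem{problem}[definition]{Problem}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\EX}{\mathrm{EX}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{\bf\Large A density Corr\'adi--Hajnal Theorem\\ for hypergraphs of large uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be an $r$-graph on $m$ vertices. Hou, Li, Liu, Yuan and Zhang showed, under two hypotheses on $F$, that for $t\le c_Fn$ the largest $n$-vertex $r$-graphs without $t+1$ disjoint copies of $F$ are the joins of $t$ vertices with an extremal $F$-free $r$-graph. They asked what happens in the whole range $t\le n/m$, and where this construction stops being extremal.

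We prove that for large $n$ it stays exactly extremal whenever $n\ge(m+\theta+\eps)t$, where $\theta=\ln\frac{e}{e-1}=0.458\ldots$, for two classes of hypergraphs. The first consists of all sufficiently high suspensions of any hypergraph in which every pair lies in an edge; it includes the daisies. The second consists of the complete hypergraphs $K_{r+R}^r$, for any fixed $R$ and almost all $r$. For the second class $\theta$ is best possible, and we determine the number of missing edges for all $t\le n/m$, asymptotically as $r\to\infty$. The proofs do not require the Tur\'an density of $F$ to be known.

\medskip
\textbf{Keywords:} Corr\'adi--Hajnal Theorem, hypergraph Tur\'an problems, $F$-tiling, Erd\H{o}s Matching Conjecture, daisies.
\end{abstract}

\section{Introduction}
\subsection{Motivation}
For $r$-graphs $F$ and $\HH$, let $\nu(F,\HH)$ be the largest size of an \textbf{$F$-tiling} in $\HH$, that is, of a family of vertex-disjoint copies of $F$. We write $\ex(n,(t+1)F)$ for the largest number of edges in an $n$-vertex $r$-graph with $\nu(F,\HH)\le t$, and $\EX(n,(t+1)F)$ for the family of $r$-graphs attaining it. The case $t=0$ is the Tur\'an problem. Let
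\[
\pi(F):=\lim_{n\to\infty}\ex(n,F)\Big/\binom nr\qquad\text{and}\qquad \tau(F):=1-\pi(F).
\]
We call $F$ \textbf{nondegenerate} if $\pi(F)>0$. The \textbf{non-edge density} of an $n$-vertex $r$-graph $\HH$ is $1-|\HH|/\binom nr$.

The \textbf{join} $K_t^r\bowtie\mathcal G$ arises from $\mathcal G$ by adding $t$ new vertices and all $r$-sets that meet them. If $\mathcal G$ is $F$-free, the join has no $t+1$ disjoint copies of $F$. The basic question is for which $t$ this construction is optimal, meaning that
\begin{equation}\label{eq:EX}
\EX(n,(t+1)F)=\{K_t^r\bowtie\mathcal G\colon \mathcal G\in\EX(n-t,F)\}
\end{equation}
and hence
\begin{equation}\label{eq:ex}
\ex(n,(t+1)F)=\binom nr-\binom{n-t}r+\ex(n-t,F).
\end{equation}

For complete graphs and small $t$, this goes back to Erd\H{o}s~\cite{Er62}, Moon~\cite{Moon} and Simonovits~\cite{Sim}. Allen, B\"ottcher, Hladk\'y and Piguet~\cite{ABHP} found $\ex(n,(t+1)K_3)$ for large $n$ and all $t$, which is the density counterpart of the Corr\'adi--Hajnal Theorem~\cite{CH}. Hou, Hu, Liu and Zhang~\cite{HHLZ} solved the problem asymptotically for $K_4$.

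When $F$ is a single edge, the problem is the Erd\H{o}s Matching Conjecture~\cite{Er65}. Frankl~\cite{Fr} proved \eqref{eq:ex} in this case for $n\ge(2r-1)t+r$. For fixed $r$ and large $t$, Cao, Liu and Zhang~\cite{CLZ} reached $n\ge(r+1)t$ and then $n\ge (r+0.6)t$ (the latter for $r\ge5$), and Chi, Sun and Wang~\cite{CSW} settled the whole range.

For nondegenerate hypergraphs we know only of results for a short initial range of $t$. Put $d(n,F):=r\cdot\ex(n,F)/n$.

\begin{theorem}[Hou--Li--Liu--Yuan--Zhang~\cite{HLLYZ}]\label{thm:HLLYZ}
Let $F$ be a nondegenerate $r$-graph on $m$ vertices and let $c>0$. Suppose that the following hold for all large $n$.
\begin{enumerate}[label=(\alph*)]
\item Every $F$-free $r$-graph on $n$ vertices with average degree at least $d(n,F)-c\binom n{r-1}$ has maximum degree at most $d(n,F)+\frac{\tau(F)}{4m}\binom n{r-1}$.
\item $|\ex(n,F)-\ex(n-1,F)-d(n-1,F)|\le\frac{\tau(F)}{8m}\binom n{r-1}$.
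\end{enumerate}
Then \eqref{eq:EX} holds for all large $n$ and all $t\le\min\left\{\frac{c}{4erm},\frac{\tau(F)}{64rm^2}\right\}n$.
\end{theorem}

These authors ask for $\ex(n,(t+1)F)$ for all $t\le n/m$, for the largest $s(n,F)$ such that \eqref{eq:ex} holds for all $t\le s(n,F)$, and for $\liminf s(n,F)/n$; see \cite[Problems 6.2--6.4]{HLLYZ}. An obvious obstacle is that for most hypergraphs of interest even the case $t=0$ is open. We show that in large uniformity this obstacle can be bypassed.

\subsection{Main results}
Throughout, let
\[
\theta:=\ln\frac e{e-1}=0.4586\ldots,\qquad\text{so that}\qquad 1-e^{-\theta}=e^{-1}.
\]
An $r$-graph is \textbf{$2$-covered} if every pair of its vertices lies in an edge. For a $k$-graph $F_0$ and $r\ge k$, the \textbf{suspension} $F_0^{(r)}$ is obtained by adding one set of $r-k$ new vertices to every edge. The suspensions of complete hypergraphs are the \textbf{daisies} of Bollob\'as, Leader and Malvenuto~\cite{BLM}. See \cite{EIL,PYZ} for recent work on Tur\'an densities of suspensions.

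\begin{theorem}\label{thm:susp}
Let $F_0$ be a $2$-covered $k$-graph with more than $k$ vertices, and let $\eps>0$. For every sufficiently large $r$, the $r$-graph $F=F_0^{(r)}$ satisfies \eqref{eq:EX} for all large $n$ and all $t$ with
\[
n\ge(v(F)+\theta+\eps)\,t.
\]
\end{theorem}

For complete hypergraphs we also locate the end of this regime and describe the remaining range.

\begin{theorem}\label{thm:clique}
For every integer $R\ge1$ and every $\eps\in(0,\theta)$ there is a set $\mathcal N\subset\mathbb N$ with $|\mathcal N\cap[1,M]|=O(\log M)$ such that the following holds. Let $r\notin\mathcal N$, $m=r+R$ and $F=K_m^r$. Let $n$ be large and $t\le n/m$.
\begin{enumerate}[label=(\roman*)]
\item If $n\ge(m+\theta+\eps)t$, then \eqref{eq:EX} holds.
\item If $n\le(m+\theta-\eps)t$, then \eqref{eq:ex} fails.
\item For every such $t$,
\[
\left|\frac{\binom nr-\ex(n,(t+1)F)}{\tau(F)\binom nr}-\min\left\{\left(1-\frac tn\right)^m,\ 1-\left(\frac{mt}n\right)^m\right\}\right|\le\eps.
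\]
\end{enumerate}
\end{theorem}

\textbf{Remarks.}
\begin{itemize}
\item Both theorems give the exact answer, with all extremal constructions, in all but an $O(1/m)$ proportion of the range $t\le n/m$. For comparison, $\tau(K_{r+1}^r)=\Theta(1/r)$ by \cite{dC,Pik,GKPW}, so for $K_{r+1}^r$ Theorem~\ref{thm:HLLYZ} reaches only $t=O(n/r^4)$.
\item Parts (i) and (ii) show that $s(n,K_m^r)=n/(m+\theta+o(1))$, where $o(1)$ tends to zero as $r\to\infty$ along a set of density one. In Theorem~\ref{thm:susp}, $\theta$ cannot be replaced by $0$, as a clique together with isolated vertices shows.
\item The minimum in (iii) is the non-edge density in the Erd\H{o}s Matching Conjecture for $m$-graphs. So the problem asymptotically factors into the Tur\'an problem for $F$ and the matching problem.
\item We give no explicit bound on how large $r$ must be. In the short final range $n<(m+\theta+\eps)t$, part (iii) is asymptotic and not exact.
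\end{itemize}

\subsection{Flatness}
Both theorems come from one criterion. Fix an $r$-graph $F$ on $m$ vertices. A \textbf{weighted $r$-graph} is a triple $(\HH,\mu,w)$, where $\mu$ is a probability distribution on $V(\HH)$ and $w\colon V(\HH)\to[0,1]$ gives every copy of $F$ in $\HH$ total weight at least $1$. Let $q(\HH,\mu)$ be the probability that $r$ independent samples from $\mu$ do not form an edge; this includes the event that a vertex is repeated. Let $S_k$ be the total weight of $k$ independent samples.

The \textbf{link} of $J\subset V(F)$ is $\{e\setminus J\colon J\subset e\in F\}$. For $0\le j<r$, let $\tau_j(F)$ be one minus the Tur\'an density of the family of links of all $j$-subsets of $V(F)$. We use this only when all these links are nonempty. Note that $\tau_0(F)=\tau(F)$ and $\tau_j(K_m^r)=\tau(K_{m-j}^{r-j})$.

\begin{definition}[\textbf{Flatness}]\label{def:flat}
A $2$-covered $r$-graph $F$ on $m$ vertices is $(C,\delta)$-flat if
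\begin{enumerate}[label=(F\arabic*)]
\item $\tau_2(F)\le C\tau(F)$, and
\item every weighted $r$-graph satisfies $q(\HH,\mu)\ge\tau(F)\left(\PP[S_m<1]-\delta\right)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
For all $R,C\ge1$ and $\eps>0$ there is $\delta>0$ such that every $(C,\delta)$-flat $r$-graph $F$ on $m=r+R\ge1/\delta$ vertices satisfies \eqref{eq:EX} for all large $n$ and all $t\le n/(m+\theta+\eps)$.
\end{theorem}

The error $\delta$ in (F2) does not vanish as $n\to\infty$, and removing it is the main task. We do this with a stability theorem for sums of independent random variables that is uniform in the number of summands (Proposition~\ref{prop:stab}), followed by a local analysis near the extremal distribution.

The passage from matchings to such sums is due to Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov~\cite{AFHRRS}, and deducing an exact result from a stable tail inequality follows the plan of \cite{CLZ,CSW}. We use the tail inequality of~\cite{CSW} and the theorem of Vlassis and Thomas~\cite{VT}. The idea of combining the latter with log-concavity comes from the proofs of Feige's conjecture in \cite{FHWYZZ,NW}.

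Section~\ref{sec:app} derives Theorems~\ref{thm:susp} and~\ref{thm:clique}. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:prob} proves Proposition~\ref{prop:stab}.

\section{Applications}\label{sec:app}
\subsection{Three tools}
If $F$ is $2$-covered, a copy of $F$ in a blowup of $\HH$ uses each vertex class at most once, so it projects to a copy in $\HH$. Taking large blowups with proportions $\mu$ gives the following.

\begin{fact}\label{fact:blow}
If $F$ is $2$-covered and $\HH$ is $F$-free, then $q(\HH,\mu)\ge\tau(F)$ for every $\mu$.
\end{fact}

The next lemma is a randomized form of the usual recursive construction of Tur\'an systems.

\begin{lemma}\label{lem:cone}
Let $V$ be a linearly ordered finite set. There is a random $r$-graph $\TT_j$ on $V$ that contains each $r$-set with probability at least $1-\tau_j(F)$ and has the following property. Every copy of $F$ in the complete $r$-graph on $V$ has an edge that contains the first $j$ vertices of the copy and is not in $\TT_j$. In particular, $\tau(F)\le\tau_j(F)$.
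\end{lemma}
\begin{proof}
Let $\mathcal G$ be a uniformly random copy on $V$ of a largest $(r-j)$-graph that contains no link of a $j$-subset of $V(F)$. Its density is at least $1-\tau_j(F)$ by~\cite{KNS}. Put an $r$-set in $\TT_j$ if deleting its first $j$ vertices leaves an edge of $\mathcal G$. A copy of $F$ violating the property would give a forbidden link in $\mathcal G$.
\end{proof}

\begin{lemma}\label{lem:anti}
Let $W_1,\dots,W_m$ be i.i.d.\ with finite support and partial sums $S_k$. Let $1\le\ell<m/2$, and let $a$ be least with $\PP[W_1>a]\le\ell/m$. Then, for $1\le j<m$,
\[
\PP[S_{m-j}+ja<1]\ge\PP[S_m<1]-O\left(j\ell/m+j/\sqrt\ell\right),
\]
with an absolute implied constant.
\end{lemma}
\begin{proof}
Let $a'\le a$ be largest with $\PP[W_1<a']\le\ell/m$. The last $j$ variables are all at least $a'$ with probability at least $1-j\ell/m$. If they are, then $S_m<1\le S_{m-j}+ja$ forces $S_m\in[1-j(a-a'),1)$. This interval is empty if $a=a'$.

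Otherwise, $W_1$ avoids any given interval of length $(a-a')/2$ with probability at least $\ell/m$. By the Kolmogorov--Rogozin inequality~\cite{Rog}, $S_m$ lies in any such interval with probability $O(1/\sqrt\ell)$, and $2j$ of them cover $[1-j(a-a'),1)$.
\end{proof}

\subsection{Suspensions}
\begin{proof}[Proof of Theorem~\ref{thm:susp}]
Let $R=v(F_0)-k$, $F=F_0^{(r)}$ and $m=r+R$. Every suspension of $F_0$ is $2$-covered. The vertex links of an $F_0^{(r+1)}$-free hypergraph are $F_0^{(r)}$-free, so $\tau(F_0^{(r)})$ is nondecreasing in $r$. Let $\tau_\infty$ be its limit. Since $\tau(F)\ge\tau(F_0)>0$, (F1) holds with $C=1/\tau(F_0)$.

Take $\delta$ from Theorem~\ref{thm:main}, and fix $K$ with $\tau(F_0^{(K)})\ge(1-\delta/2)\tau_\infty$. Given $(\HH,\mu,w)$, define $a$ as in Lemma~\ref{lem:anti} with $\ell=\sqrt m$, and let $U=\{v\colon w(v)\le a\}$. If an $(r-K)$-set $J$ has weight less than $1-(K+R)a$, then the link of $J$ in $\HH$ contains no copy of $F_0^{(K)}$ inside $U$. Sample $J$ first and the remaining $K$ vertices afterwards. Fact~\ref{fact:blow} and Lemma~\ref{lem:anti} give
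\begin{align*}
q(\HH,\mu)&\ge\tau(F_0^{(K)})\,(1-m^{-1/2})^K\,\PP[S_{r-K}+(K+R)a<1]\\
&\ge\tau(F)\left(\PP[S_m<1]-\delta\right)
\end{align*}
for large $r$. Thus (F2) holds and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Complete hypergraphs}
\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Choose $\delta\ll\eps$ small enough for Theorem~\ref{thm:main} with $C=2$, and then $K$ large in terms of $R$ and $\delta$. The function $f(r):=\tau(K_{r+R}^r)$ is nonincreasing by Lemma~\ref{lem:cone}, and $f(r)\ge\binom{r+R}R^{-1}$ by~\cite{KNS}. Hence
\[
\sum_{K<r\le M}\ln\frac{f(r-K)}{f(r)}\le K\ln\frac1{f(M)}\le KR\ln(M+R),
\]
and all terms of the sum are nonnegative. So only $O(\log M)$ values $r\le M$ satisfy $f(r-K)>(1+\delta/2)f(r)$. Let $\mathcal N$ consist of these values and a sufficiently long initial segment of $\mathbb N$. For $r\notin\mathcal N$, write $\tau$ and $\tau_j$ for $\tau(F)$ and $\tau_j(F)$. Then
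\[
\tau\le\tau_1\le\tau_2\le\tau_K\le(1+\delta/2)\tau,
\]
which gives (F1).

For (F2), take $(\HH,\mu,w)$ and order the vertices by decreasing weight. Call an $r$-set $e$ \emph{suspect} if $w(e)+Rw_K(e)\ge1$, where $w_K(e)$ is the $K$th largest weight in $e$. In a copy of $F$ in $\HH$, every edge containing the first $K$ vertices is suspect, because the $R$ vertices it omits have weight at most $w_K(e)$ each. So deleting the suspect edges outside $\TT_K$ makes $\HH$ $F$-free. Taking expectations in Fact~\ref{fact:blow},
\[
\tau\le q(\HH,\mu)+\tau_K\,\PP[\text{a sample of size $r$ is suspect}].
\]
Define $a$ as in Lemma~\ref{lem:anti} with $\ell=\sqrt K$. By Markov's inequality, the $K$th largest weight in the sample exceeds $a$ with probability at most $K^{-1/2}$. By Lemma~\ref{lem:anti} with $j=R$, the sample is therefore suspect with probability at most $1-\PP[S_m<1]+\delta/4$. This gives (F2), and (i) follows from Theorem~\ref{thm:main}.

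For (ii) and (iii) it suffices to consider sequences with $t/n\to\beta\in[0,1/m]$. The join has non-edge density $\tau(1-\beta)^r+o(1)$.

For a second construction, take a set $Y$ of $\max\{0,n-m(t+1)+1\}$ vertices and order them first. Use all $r$-sets that avoid $Y$, together with all members of $\TT_1$. No copy of $F$ meets $Y$, so there are no $t+1$ disjoint copies. For some outcome of $\TT_1$, the non-edge density is at most $\tau_1(1-(m\beta)^r)+o(1)$.

If $\beta\ge1/(m+\theta-\eps)$, then $1-(m\beta)^r\le1-e^{-\theta+\eps/2}<1/e$ because $r$ is large. On the other hand, $(1-\beta)^r\ge(1-1/m)^{m-1}>1/e$. As $\delta\ll\eps$, the second construction has more edges than the join, which proves (ii).

The two constructions also give the upper bound on the number of non-edges in (iii). For the lower bound we may assume $0<\beta<1/m$, by monotonicity in $t$. By Lemma~\ref{lem:sample} and Theorem~\ref{thm:CSW} below, together with (F2), the non-edge density is at least $\tau(\min\{(1-\beta)^m,1-(m\beta)^m\}-\delta)-o(1)$.
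\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
\subsection{Preparations}
\begin{theorem}[Chi--Sun--Wang~\cite{CSW}]\label{thm:CSW}
If $S_k$ is the sum of $k$ i.i.d.\ nonnegative random variables with mean at most $\beta\le1/k$, then $\PP[S_k<1]\ge\min\{(1-\beta)^k,1-(k\beta)^k\}$.
\end{theorem}

The next proposition describes the near-extremal distributions as the number of summands grows. The scale $s$ is needed because, when the expected sum is close to $1$, a shifted and rescaled Bernoulli variable is also nearly extremal.

\begin{proposition}\label{prop:stab}
Fix $\eps>0$ and $\kappa\in(0,1)$. Along a sequence $m\to\infty$, let $W=W_m$ take values in $[0,1]$ and have mean $\beta\le1/(m+\theta+\eps)$. Put $x=m\beta$, and suppose that the sum $S_m$ of $m$ independent copies of $W$ satisfies $\PP[S_m<1]\le e^{-x}+o(1)$. Then, along a subsequence, there are numbers $s>0$ such that
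\[
\beta=o(s),\qquad m\PP[W>\kappa s]=x+o(1),\qquad 1-mc=(1+o(1))s,\qquad\sigma=o(s),
\]
where $c$ and $\sigma^2/m$ are the mean and variance of $W$ conditioned on $W\le\kappa s$.
\end{proposition}

\begin{lemma}\label{lem:sample}
Let $F$ be an $r$-graph on $m$ vertices and $0<\beta<1/m$. Let $\HH_n$ be $n$-vertex $r$-graphs with $\nu(F,\HH_n)\le(\beta+o(1))n$ and with non-edge density tending to $q_0$. Along a subsequence, there are maps $w_n\colon V(\HH_n)\to[0,1]$ and a distribution $P$ on $[0,1]$ of mean at most $\beta$ such that:
\begin{enumerate}[label=(\alph*)]
\item the $w_n$-weight of a uniformly random vertex converges in distribution to $P$, and only $o(n^m)$ copies of $F$ have weight less than $1$;
\item there are weighted $r$-graphs with $q(\HH,\mu)\to q_0$ whose weight distributions converge to $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the approximate cover lemma \cite[Lemma 3.2]{CLZ}, in the form stated in~\cite{CSW}. It says that $n$-vertex $m$-graphs with matching number at most $(\beta+o(1))n$ have vertex weights in $[0,1]$, of average at most $\beta+o(1)$, under which all but $o(n^m)$ edges have weight at least $1$. Applied to the vertex sets of copies of $F$, it gives (a) after passing to a subsequence.

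For (b), take a random set of $N$ vertices with the uniform distribution on it, where $N\to\infty$ slowly. With high probability it spans no copy of weight less than $1$. By Chebyshev's inequality, its non-edge density and weight distribution converge in probability to $q_0$ and $P$.
\end{proof}

\begin{lemma}\label{lem:bounded}
Let $F$ be a $2$-covered $r$-graph with more than $r$ vertices. For every $\gamma>0$ there is $c>0$ such that, for large $n$, every $F$-free $r$-graph on $n$ vertices with density at least $\pi(F)-c$ has maximum degree at most $(\pi(F)+\gamma)\binom{n-1}{r-1}$. Moreover, \eqref{eq:EX} holds for large $n$ if $t=o(n)$.
\end{lemma}
\begin{proof}
Suppose that $v$ has larger degree. Let $\mu$ choose $v$ with probability $h$ and a uniform vertex otherwise. Then
\[
q(\HH,\mu)\le\tau(F)+c-rh(1-h)^{r-1}\gamma+\tbinom r2h^2+o(1).
\]
For $c\ll h\ll\gamma$ this contradicts Fact~\ref{fact:blow}. This proves the first statement, and with it condition (a) of Theorem~\ref{thm:HLLYZ}.

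Duplicating a vertex of maximum degree and deleting a vertex of minimum degree show that $d(n-1,F)\le\ex(n,F)-\ex(n-1,F)\le d(n,F)$. Both bounds are $(\pi(F)+o(1))\binom n{r-1}$, so (b) holds. Finally, $F$ is not $r$-partite, so it is nondegenerate.
\end{proof}

\subsection{The weighted problem}
\begin{theorem}\label{thm:weighted}
For all $R,C\ge1$ and $\eps>0$ there is $\delta>0$ such that the following holds for every $(C,\delta)$-flat $r$-graph $F$ on $m=r+R\ge1/\delta$ vertices. Every weighted $r$-graph with $\beta:=\E w\le1/(m+\theta+\eps)$ satisfies
\[
q(\HH,\mu)\ge\tau(F)(1-\beta)^r\left(1+\frac{\E[w(1-w)]}m\right).
\]
\end{theorem}
\begin{proof}
Suppose not, and take a sequence of counterexamples with $\delta\to0$, so that $m\to\infty$. All asymptotics refer to this sequence. Write $\tau=\tau(F)$, $q=q(\HH,\mu)$ and $x=m\beta$. Then $q\le\tau(e^{-x}+o(1))$, so (F2) gives $\PP[S_m<1]\le e^{-x}+o(1)$.

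Apply Proposition~\ref{prop:stab} with $\kappa=1/(80R)$. Let $B=\{v\colon w(v)>\kappa s\}$, and put
\[
p=\mu(B),\qquad\lambda=mp=x+o(1),\qquad\Delta=1-mc=(1+o(1))s.
\]
Then $c=o(\Delta)$ and $\sigma=o(\Delta)$. Vertices outside $B$ have weight at most $2\kappa\Delta$, and vertices in $B$ have weight at least $(\kappa-o(1))\Delta$.

Let $\mu'$ be $\mu$ conditioned on the complement of $B$. Let $q'=q(\HH,\mu')$, and let $S'_k$ be the weight of $k$ samples from $\mu'$. For $v\in B$, let $q_v$ be the probability that $v$ and $r-1$ samples from $\mu'$ do not form an edge. Write $\E_B$ for expectation under $\mu$ conditioned on $B$; terms of the form $\lambda\E_B$ are zero if $p=0$. Put $y=\lambda\E_B[q_v]/\tau$. Considering samples with at most one vertex in $B$, we get
\begin{equation}\label{eq:split}
q\ge(1-p)^r\left(q'+\tfrac rm\,y\tau\right).
\end{equation}

\begin{claim}\label{cl:light}
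We have $q'\ge\tau(1-4\sigma^2/\Delta^2)$. Consequently $q'=(1+o(1))\tau$ and $y=o(1)$.
\end{claim}
\begin{proof}
Every edge of a copy of $F$ in $\HH-B$ has weight at least $1-2R\kappa\Delta\ge1-\Delta/2$. So $\HH-B$ becomes $F$-free when we delete the edges of weight at least $1-\Delta/2$ that are not in $\TT_0$. Fact~\ref{fact:blow} and Chebyshev's inequality give
\[
\tau\le q'+\tau\,\PP[S'_r\ge1-\Delta/2]\le q'+4\tau\sigma^2/\Delta^2.
\]
The remaining statements follow from \eqref{eq:split}, since $(1-p)^r=e^{-x}+o(1)$.
\end{proof}

For $v\in B$ define
\[
d_v=1-(m-1)c-w(v)\qquad\text{and}\qquad P_v=\PP[w(v)+S'_{m-1}<1]=\PP[S'_{m-1}-\E S'_{m-1}<d_v].
\]

\begin{claim}\label{cl:link}
We have $q_v\ge\tau(P_v-o(1))$, uniformly in $v\in B$.
\end{claim}
\begin{proof}
Fix $\gamma\in(0,1)$. Consider the distribution that chooses $v$ with probability $\gamma/m$ and samples from $\mu'$ otherwise. Blow up every vertex into $N$ vertices of the same weight, sharing its probability equally. Order the vertices so that the class $U$ of $v$ comes first. Let an $r$-set with at least two vertices in $U$ be an edge exactly when it lies in $\TT_2$, and leave the other $r$-sets unchanged.

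By Lemma~\ref{lem:cone}, every copy of $F$ in the result has at most one vertex in $U$. It is therefore a copy in the blowup and has weight at least $1$. So (F2) applies. Take expectations over $\TT_2$, let $N\to\infty$, and use (F1). We obtain
\[
(1+o(1))e^{-\gamma}(q'+\gamma q_v)+C\tau\gamma^2\ge\tau\left(e^{-\gamma}\left(\PP[S'_m<1]+\gamma P_v\right)-o(1)\right).
\]
Here $q'=(1+o(1))\tau$, and $\PP[S'_m<1]=1-o(1)$ by Chebyshev's inequality. Hence $q_v\ge\tau(P_v-3C\gamma-o(1))$. Since $\gamma$ was arbitrary, the claim follows.
\end{proof}

Put $d^*=c/4-8\sigma^2/\Delta$, so that $d^*=o(\Delta)$. Call $v\in B$ \textbf{deficient} if $d_v>d^*$.

\begin{claim}\label{cl:def}
Every deficient $v$ satisfies $(d_v-d^*)/\Delta\le1$ and $q_v/\tau\ge(d_v-d^*)/\Delta+\kappa-o(1)$.
\end{claim}
\begin{proof}
We first show that $P_v\ge1/5$. Let $k=m-1$, and let $\tilde\mu$ have density $1-9(w-c)/\Delta$ with respect to $\mu'$. This density is nonnegative because $18\kappa\le1$. The mean weight under $\tilde\mu$ is $\tilde c=c-9\sigma^2/(m\Delta)$. The $\chi^2$-divergence between the $k$-fold products of $\tilde\mu$ and $\mu'$ is
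\[
\left(1+\frac{81\sigma^2}{m\Delta^2}\right)^k-1=o(1),
\]
so their total variation distance is $o(1)$.

By Theorem~\ref{thm:CSW} (or trivially, if $\tilde c=0$), $k$ samples from $\tilde\mu$ have total weight at most $(k+1/4)\tilde c$ with probability at least $1-e^{-1/4}-o(1)>0.22$. Since $(k+1/4)\tilde c\le kc+d^*<kc+d_v$, we get $P_v\ge1/5$.

Next, $d_v=\Delta+c-w(v)\le(1-\kappa+o(1))\Delta$, which gives the first inequality. If $d_v\le\Delta/10$, then $P_v\ge d_v/\Delta+1/10$. Otherwise Chebyshev's inequality gives $P_v=1-o(1)\ge d_v/\Delta+\kappa-o(1)$. Now apply Claim~\ref{cl:link}.
\end{proof}

Let $\varphi$ be $m$ times the $\mu$-measure of the deficient vertices, and put
\[
A=\frac{\lambda\,\E_B[(d_v-d^*)_+]}\Delta\le\varphi,\qquad M=\frac{mc(1-x)-\lambda d^*}\Delta.
\]
Claim~\ref{cl:def} gives $y\ge A+(\kappa-o(1))\varphi$. Together with Claim~\ref{cl:light}, this yields
\begin{equation}\label{eq:gain}
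\ln\left(\frac{q'}\tau+\frac rm\,y\right)\ge(1-o(1))y-\frac{5\sigma^2}{\Delta^2}\ge A+\frac{\kappa\varphi}2-\frac{5\sigma^2}{\Delta^2}.
\end{equation}
From $\beta=(1-p)c+p\,\E_B[w(v)]$ we obtain the identity
\[
(p-\beta)\Delta=p\,\E_B[d_v]-c(1-x).
\]
Hence $m(p-\beta)\le A-M$. With $\rho=r/(m(1-p))=1+o(1)$, it follows that
\begin{equation}\label{eq:loss}
r\ln\frac{1-\beta}{1-p}\le\frac{r(p-\beta)}{1-p}\le\rho(A-M).
\end{equation}

It remains to bound $M$ from below. For large $m$ we have $m(1-x)\ge0.45$, and so $\lambda/4\le0.6\,m(1-x)$. Also $\sigma^2\le2\kappa\Delta\cdot mc\le\Delta mc/40$. Therefore
\begin{align*}
M&\ge\frac{0.4\,mc(1-x)}\Delta+\frac{8\lambda\sigma^2}{\Delta^2}
\ge\frac{0.2\,mc(1-x)}\Delta+\frac{8(\lambda+1-x)\sigma^2}{\Delta^2}\\
&\ge0.09\,c+(8-o(1))\frac{\sigma^2}{\Delta^2}.
\end{align*}
Combining this with \eqref{eq:split}, \eqref{eq:gain} and \eqref{eq:loss} gives
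\[
\ln\frac q{\tau(1-\beta)^r}\ge\frac{\kappa\varphi}3+\frac c{12}.
\]
If $v\in B$ is not deficient, then $1-w(v)=(m-1)c+d_v\le mc$. Hence $\E[w(1-w)]\le c+\lambda c+\varphi/m\le3c+\varphi$. So for large $m$ the last logarithm is at least $\E[w(1-w)]/m$, a contradiction.
\end{proof}

\subsection{From weights to the exact result}
Choose $\delta$ as in Theorem~\ref{thm:weighted} with $\eps/3$ in place of $\eps$. From now on $F$ is fixed, $\tau=\tau(F)$, and $n\to\infty$.

\begin{lemma}\label{lem:asymp}
Let $0<\beta\le1/(m+\theta+\eps/2)$, and let $\HH_n$ be $n$-vertex $r$-graphs with $\nu(F,\HH_n)\le(\beta+o(1))n$ and with non-edge density tending to $q_0$. Then $q_0\ge\tau(1-\beta)^r$. If equality holds, then along a subsequence there are sets $X$ of size $(\beta+o(1))n$ such that $\HH_n-X$ contains $o(n^m)$ copies of $F$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:sample}, and let $\beta'\le\beta$ be the mean of $P$. Theorem~\ref{thm:weighted} gives
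\[
q_0\ge\tau(1-\beta')^r\left(1+\frac1m\int z(1-z)\,dP(z)\right).
\]
So $q_0\ge\tau(1-\beta)^r$, and equality forces $P$ to have mass $\beta$ at $1$ and mass $1-\beta$ at $0$. In that case take $X=\{v\colon w_n(v)\ge1/m\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that for arbitrarily large $n$ there are $t\le n/(m+\theta+\eps)$ and an $n$-vertex $r$-graph $\HH$ such that $\nu(F,\HH)\le t$, $|\HH|$ is at least the right side of \eqref{eq:ex}, and $\HH$ is not one of the joins in \eqref{eq:EX}. We pass to subsequences freely and assume $t/n\to\beta$. By Lemma~\ref{lem:bounded}, $\beta>0$.

Take $X$ from Lemma~\ref{lem:asymp}. By the hypergraph removal lemma~\cite{Gow,RS}, we can delete $o(n^r)$ edges to get $\HH^*$ such that $\HH^*-X$ is $F$-free. Then $\HH^*-X$ already has $(\tau(1-\beta)^r-o(1))\binom nr$ non-edges. So its density is $\pi(F)+o(1)$, and only $o(n^r)$ non-edges of $\HH^*$ meet $X$.

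Fix $\zeta>0$ with $\beta_1:=\beta/(1-\zeta)\le1/(m+\theta+\eps/2)$. Choosing at random, we find a set $Z$ of $\lfloor\zeta n\rfloor$ vertices outside $X$ such that both $\HH^*[Z]$ and $\HH^*-X-Z$ have density $\pi(F)+o(1)$. We can then choose $X_0\subset X$ with $0\le t':=t-|X_0|=o(n)$ such that the link of each $v\in X_0$ has density $1-o(1)$ on $Z$, uniformly in $v$.

\begin{claim}
We have $\nu(F,\HH-X_0)\le t'$.
\end{claim}
\begin{proof}
Suppose that $\mathcal M$ is an $F$-tiling of size $t'+1$ in $\HH-X_0$. The $r$-graph $\HH^*-Z-V(\mathcal M)$ has $(1-\zeta+o(1))n$ vertices and non-edge density $\tau(1-\beta_1)^r+o(1)$. Applying Lemma~\ref{lem:asymp} with each fixed $\beta_2<\beta_1$ shows that it has an $F$-tiling of size at least $t-o(n)$.

Every member of this tiling meets $X$, and $|X|=t+o(n)$. After discarding $o(n)$ members, each remaining one contains exactly one vertex of $X_0$, and only $o(n)$ vertices of $X_0$ are uncovered.

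We cover these vertices $v$ one at a time. At each step, the unused part $Z'$ of $Z\setminus V(\mathcal M)$ has size $|Z|-o(n)$. So $\HH^*[Z']$ is $F$-free with density $\pi(F)+o(1)$, and the link of $v$ has density $1-o(1)$ on $Z'$. By Lemma~\ref{lem:bounded}, $\HH^*[Z'\cup\{v\}]$ contains a copy of $F$, and this copy must use $v$. Together with $\mathcal M$ we obtain $|X_0|+t'+1=t+1$ disjoint copies in $\HH$, a contradiction.
\end{proof}

Put $n'=n-|X_0|$, so that $n'-t'=n-t$. Then
\[
|\HH-X_0|\ge|\HH|-\binom nr+\binom{n'}r\ge\binom{n'}r-\binom{n'-t'}r+\ex(n'-t',F).
\]
Since $t'=o(n')$, Lemma~\ref{lem:bounded} shows that equality holds throughout and that $\HH-X_0=K_{t'}^r\bowtie\mathcal G$ for some $\mathcal G\in\EX(n-t,F)$. Equality also means that every $r$-set meeting $X_0$ is an edge. Thus $\HH=K_t^r\bowtie\mathcal G$, a contradiction.
\end{proof}

\section{Proof of Proposition~\ref{prop:stab}}\label{sec:prob}
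\subsection{Preliminaries}
Let $E_0,E_1,\dots$ be independent exponential variables of mean $1$. We use the following form of the main theorem of~\cite{VT}, which proved a conjecture of Gaffke.

\begin{theorem}[Vlassis--Thomas~\cite{VT}]\label{thm:VT}
Let $W_1,\dots,W_k$ be independent and nonnegative with means at most $c$, where $c>0$. Suppose that every $\xi$ in a Borel set $\mathcal A\subset[0,\infty)^k$ satisfies
\[
\PP\left[\sum_{i=1}^k\xi_iE_i>c\sum_{i=0}^kE_i\right]\ge\rho.
\]
Then $\PP[(W_1,\dots,W_k)\in\mathcal A]\le1-\rho$.
\end{theorem}

A nonzero linear combination $Z$ of the $E_i$ has a log-concave density. For any $Z$ with a log-concave density, the function $h(z)=-\ln\PP[Z>z]$ is convex, and $h(Z)$ is exponential with mean $1$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
h(\E Z)\le1,\quad\text{with equality only if $Z$ is a shifted exponential variable.}
\end{equation}
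Log-concave distributions with mean $0$ and variance $1$ form a weakly compact family, on which every moment is continuous.

We also use the classical limit theorem for null arrays \cite[Chapter 15]{Kal}. Suppose that $Z=Z_m\to0$ in probability and that the sum of $m$ independent copies of $Z$, plus a constant, converges in distribution to $Y$. Then $Y$ is infinitely divisible, and $m$ times the distribution of $Z$ converges, away from $0$, to the L\'evy measure of $Y$.

\begin{lemma}\label{lem:poisson}
Let $Y\ge0$ be infinitely divisible with $\E Y\le x<1$ and $\PP[Y<1]\le e^{-x}$. Then $Y$ is Poisson with mean $x$.
\end{lemma}
\begin{proof}
We first prove an estimate. Let $Y'\ge0$ be infinitely divisible with mean $y\in(0,1)$ and no jumps larger than $1-\eta$, where $0<\eta\le y/2$. We claim that
\begin{equation}\label{eq:gap}
\PP[Y'<1]\ge\exp\left(-y+\eta(1-y)/32\right).
\end{equation}
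Write $Y'$ as a sum of $k$ i.i.d.\ nonnegative variables. As $k\to\infty$, with probability $1-o(1)$ they are all at most $1-\eta/2$. Let $\xi\in[0,1-\eta/2]^k$ have sum at least $1$. Let $Z=\sum\xi_iE_i/\sum\xi_i$, and let $h$ be as above.

We can split the terms of $Z$ into two groups with means at least $\eta/2$ and $1/2$ respectively. By convexity and \eqref{eq:jensen}, a group with mean $a$ has sum at most $z$ with probability at most $z/a$. So for $z=\eta/16$ we have $\PP[Z\le z]\le4z^2/\eta=z/4$, and hence $h(z)\le z/2$. Since $h(1)\le1$, convexity gives
\[
h(y')\le y'-\eta(1-y')/32\qquad\text{for all }y'\in(y,1).
\]
Moreover, $\frac yk\sum_{i=0}^kE_i\to y$ in probability. Now \eqref{eq:gap} follows from Theorem~\ref{thm:VT} on letting $k\to\infty$ and then $y'\downarrow y$.

Let $\lambda$ be the rate of the jumps of $Y$ of size at least $1$, and let $Y_0$ be $Y$ with these jumps removed. Then $y_0:=\E Y_0\le x-\lambda$ and $\PP[Y_0<1]=e^\lambda\PP[Y<1]\le e^{-y_0}$.

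Suppose that $y_0>0$. Remove also the jumps in $(1-\eta,1)$, whose rate $\lambda_\eta$ tends to $0$ with $\eta$. The remaining mean is at most $y_0-(1-\eta)\lambda_\eta$ and tends to $y_0$. For small $\eta$, \eqref{eq:gap} gives
\[
\PP[Y_0<1]\ge\exp\left(-y_0-\eta\lambda_\eta+\eta(1-x)/32\right)>e^{-y_0},
\]
a contradiction. So $Y_0=0$ and $\PP[Y<1]=e^{-\lambda}$. Hence $\lambda\ge x\ge\E Y\ge\lambda$, and all jumps have size $1$.
\end{proof}

\begin{lemma}\label{lem:slope}
There is an absolute constant $\alpha\in(0,1/4)$ with the following property. Let $S_m$ be a sum of $m$ i.i.d.\ variables with mean $c>0$ and values in $[0,c+a]$, where $a>0$. If $D:=1-(m+1)c\ge0$, then
\[
\PP[S_m<1]\ge\exp\left(-1+\min\{D/a,2\alpha\}\right).
\]
\end{lemma}
\begin{proof}
Let $\xi\in[0,c+a]^m$ have sum at least $1$, and put
\[
\Lambda=\sum_{i=1}^m\xi_iE_i-c\sum_{i=0}^mE_i=\sum_{i=0}^mb_iE_i.
\]
Then $\E\Lambda\ge D$ and every $b_i\le a$. By Theorem~\ref{thm:VT}, it suffices to prove the stated lower bound for $\PP[\Lambda>0]$.

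Suppose that this fails for a sequence with $\alpha\to0$, and rescale so that $\Var\Lambda=\sum b_i^2=1$. Then $\PP[\Lambda>0]\le1/e+o(1)$ and $\E\Lambda\ge0$. By compactness and \eqref{eq:jensen}, $\Lambda-\E\Lambda$ converges in distribution to $E_0-1$, and hence $\E\Lambda\to0$. The third cumulant $2\sum b_i^3$ tends to $2$, so $b:=\max b_i\to1$.

Write $\Lambda=b(E+N)$, where $E$ is exponential with mean $1$ and independent of $N$. Then $\Var N\to0$, and $z:=\E N=-1+\E\Lambda/b$ satisfies $z\to-1$ and $z\ge-1+D/a$. For $z\le-1/2$ and every real $u$,
\[
\min\{1,e^{z+u}\}\ge e^z\left(1+u+u^2/4-25u^4\right).
\]
Indeed, for $|u|\le1/2$ this follows from $e^u\ge1+u+u^2/4$, and otherwise the right side is negative. Since $N$ is a linear combination of independent exponentials, $\E(N-z)^4\le9(\Var N)^2$. So eventually
\[
\PP[\Lambda>0]=\E\min\{1,e^N\}\ge e^z\ge e^{-1+D/a},
\]
a contradiction.
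\end{proof}

\subsection{Proof of the proposition}
We may assume that $x$ converges to some $x_0\in[0,1]$, and we pass to further subsequences freely.

\medskip\noindent\textbf{Case 1: $x_0<1$.}
Take $s=1$. The sums $S_m$ are tight, so they converge to an infinitely divisible $Y\ge0$ with $\E Y\le x_0$ and $\PP[Y<1]\le e^{-x_0}$. By Lemma~\ref{lem:poisson}, $Y$ is Poisson with mean $x_0$. Hence $m\PP[W>\kappa']\to x_0$ for every $\kappa'\in(0,1)$, and so $m\E[W;W>\kappa]\to x_0$. It follows that $mc\to0$ and $\sigma^2\le mc\to0$, as required.

\medskip\noindent\textbf{Case 2: $x_0=1$.}
Write $W=g(U)$, where $g$ is nonincreasing and $U$ is uniform on $[0,m]$. Take $\alpha$ from Lemma~\ref{lem:slope}, and let $W^*$ be $W$ conditioned on $U\ge\alpha$. Let $c^*\le\beta$ be its mean and $S^*$ the sum of $m$ independent copies. Put $s=g(\alpha)-c^*$ and $\Delta^*=1-mc^*$. Then
\begin{equation}\label{eq:Dstar}
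\Delta^*=1-x+\alpha s+\int_0^\alpha(g(u)-g(\alpha))\,du.
\end{equation}
Consider the outcomes in which no sample has $U<\alpha$, and those in which exactly one does and it has $U\ge\alpha/2$. These give
\begin{equation}\label{eq:peel}
\PP[S^*<1]+\frac\alpha2\,\PP[S^*<1-g(\alpha/2)]\le e^\alpha\PP[S_m<1]+o(1)\le e^{-1+\alpha}+o(1).
\end{equation}
Note that $e^{-1+\alpha}<1/2$ and $\E S^*<1$. In particular $W^*$ is not constant, so $c^*>0$ and $s>0$.

\begin{claim}
We have $\beta=o(s)$.
\end{claim}
\begin{proof}
Suppose that $s=O(\beta)$ along a subsequence, so that $W^*=O(\beta)$. If $\Delta^*/\beta\to\infty$, then Lemma~\ref{lem:slope} gives $\PP[S^*<1]\ge e^{-1+2\alpha}$. If $\Var(S^*)/\beta^2\to\infty$, the central limit theorem gives $\PP[S^*<1]\ge1/2-o(1)$. Both contradict \eqref{eq:peel}, so $\Delta^*=O(\beta)$ and $\Var S^*=O(\beta^2)$. Since $S_m$ stochastically dominates $S^*$, Chebyshev's inequality gives a constant $K$ with $\PP[S_m<1-K\beta]\le1/4$.

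Put $\gamma=\eps/(2K)$. Add $K\beta$ to each summand of $S_m$ independently with probability $\gamma/m$. The new sum is less than $1$ with probability at most
\[
e^{-\gamma}\cdot\frac1e+(1-e^{-\gamma})\cdot\frac14+o(1),
\]
which is smaller than $1/e$ by a constant. However, the new mean is $\beta(1+\eps/(2m))\le1/(m+\theta)$ for large $m$. By Theorem~\ref{thm:CSW} and the definition of $\theta$, the same probability is at least $1/e-o(1)$, a contradiction.
\end{proof}

Apply Lemma~\ref{lem:slope} to $S^*$ with $a=s$ and $D=\Delta^*-c^*$. By \eqref{eq:Dstar} and the claim, $D\ge(\alpha-o(1))s$. Comparing with \eqref{eq:peel}, we obtain
\[
\Delta^*=(\alpha+o(1))s\qquad\text{and}\qquad\PP[S^*<1-g(\alpha/2)]=o(1).
\]
Now \eqref{eq:Dstar} shows that $g(\alpha/2)=g(\alpha)+o(s)=(1+o(1))s$.

Put $Z=(W^*-c^*)/s\in[-o(1),1]$ and $Y_m=1+(S^*-1)/s$. Then $Y_m$ is a constant plus the sum of $m$ independent copies of $Z$. Moreover, $\E Y_m\to1-\alpha$, and $\PP[Y_m<-\eta]\to0$ for each fixed $\eta>0$. By the central limit theorem, $\Var Y_m$ must therefore be bounded. Since $|Z|\le1$, the fourth moments of $Y_m$ are bounded as well.

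Thus $Y_m$ converges, together with its first two moments, to an infinitely divisible $Y\ge0$ with $\E Y=1-\alpha$. By \eqref{eq:peel}, $\PP[Y<1]\le e^{-(1-\alpha)}$. So $Y$ is Poisson with mean $1-\alpha$ by Lemma~\ref{lem:poisson}.

Consequently $m\E Z^2\to1-\alpha$, and $m\PP[Z>\kappa']\to1-\alpha$ for every $\kappa'\in(0,1)$. Let $\mathcal B$ be the event $W^*>\kappa s$, that is, $Z>\kappa-c^*/s=\kappa-o(1)$. Then each of $m\PP[\mathcal B]$, $m\E[Z;\mathcal B]$ and $m\E[Z^2;\mathcal B]$ tends to $1-\alpha$.

Since $g(\alpha)>\kappa s$, conditioning $W$ on $W\le\kappa s$ is the same as conditioning $W^*$ on the complement of $\mathcal B$. Using $\E Z=0$, we conclude that
\[
m\PP[W>\kappa s]\to\alpha+(1-\alpha)=1,\qquad 1-mc=\Delta^*+(1-\alpha+o(1))s=(1+o(1))s,
\]
and $\sigma^2=o(s^2)$. This proves Proposition~\ref{prop:stab}.\qed

\section{Concluding remarks}
Theorem~\ref{thm:clique} treats complete hypergraphs with $m-r$ bounded. At the other extreme, where $m$ is much larger than $r$, a shorter argument gives an approximate result in every uniformity.

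\begin{proposition}\label{prop:large}
Fix $r\ge2$, $x\in(0,1)$ and $\eps>0$. If $m$ is large and $n$ is large in terms of $m$, then every $n$-vertex $r$-graph with non-edge density at most $(1-x^{r-1}-\eps)\tau(K_m^r)$ has a $K_m^r$-tiling covering at least $xn$ vertices.
\end{proposition}
\begin{proof}
Write $f(a)=\tau(K_{a+1}^r)$ for $a\ge r-1$. Taking disjoint unions of complements of clique-free $r$-graphs shows that $f(a)^{-1/(r-1)}$ is superadditive. Also $f(a)\ge\binom a{r-1}^{-1}$ by~\cite{dC}. So $a^{r-1}f(a)$ tends to a limit $L\in(0,\infty)$. Fix a small $\gamma>0$ and $a_0$ with $f(a)\le(1+\gamma)L/a^{r-1}$ for all $a\ge a_0$.

By Lemma~\ref{lem:sample}, it suffices to show that $q(\HH,\mu)\ge(1-x^{r-1}-\eps/2)f(m-1)$ for every weighted $r$-graph with $\E w\le(x+\gamma)/m$. Discard the vertices with $mw(v)>1/\gamma$, which have measure at most $\gamma$. Split the rest into classes $V_i=\{v\colon\lceil mw(v)/\gamma\rceil=i\}$, and put
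\[
p_i=\mu(V_i),\qquad a_i=\max\{a_0,\lceil p_im/(x+3\gamma)\rceil\}.
\]
By Lemma~\ref{lem:cone} with $j=0$, we can destroy all copies of $K_{a_i+1}^r$ inside $V_i$ while increasing $q$ by at most $p_i^rf(a_i)$. A surviving copy of $K_m^r$ would have weight at most
\[
\sum_i\frac{a_i\,i\gamma}m\le\frac{x+2\gamma}{x+3\gamma}+O(1/m)<1,
\]
so none survives. By Fact~\ref{fact:blow},
\[
q(\HH,\mu)\ge(1-\gamma)^rf(m-1)-\sum_ip_i^rf(a_i)\ge(1-\gamma)^rf(m-1)-(1+\gamma)L\left(\frac{x+3\gamma}m\right)^{r-1}.
\]
This gives the required bound when $\gamma$ is small and $m$ is large.
\end{proof}

So for large $r$ and much larger $m$, the join has asymptotically the fewest non-edges whenever $1-mt/n$ is much larger than $1/r$. This suggests the following question.

\begin{problem}
Is $\liminf_{n\to\infty}m\cdot s(n,K_m^r)/n=1-o(1)$ as $r\to\infty$, uniformly over all $m>r$?
\end{problem}

The exceptional set in Theorem~\ref{thm:clique} serves only to exclude sudden drops of $\tau(K_{r+R}^r)$. It can be taken finite for any $R$ for which the ratio of consecutive terms of this sequence tends to $1$. Our methods do not determine the exact extremal hypergraphs in the final range $n<(m+\theta+\eps)t$, nor the full answer for a small hypergraph such as the Fano plane.

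\end{document}
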